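\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\I{\mathbb I}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Optimal dynamic routing in large loss networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loss networks, alternative routing, trunk reservation, concentration of measure, coupling}
\subjclass[2020]{60K30, 90B15, 60C05, 90C40}

\begin{abstract}
We determine the smallest rate of lost calls that a routing policy can achieve in a loss network with $n\to\infty$ nodes and links of bounded capacity. On the complete graph with uniform traffic, balanced dynamic alternative routing with trunk reservation and many choices is shown to be asymptotically optimal from every initial state. We also find the order of the error. Below a critical arrival rate the optimal loss rate is $e^{-\Theta(n)}$. Above it, for all but finitely many of the rates at which alternative routing is useful, the optimal loss rate exceeds its limit by $\Theta(n^{-1/2})$. Finally, for arbitrary bounded capacities and arrival rates, with no symmetry assumed, we prove that the linear programming form of Kelly's bound is asymptotically attained.
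\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Luczak~\cite{l12} proved that a fully connected network with dynamic alternative routing follows a differential equation, over a limited time interval and from a nearly uniform initial state. The purpose of such approximations is to help decide how calls should be routed, and how many must be lost in the long run. We answer these two questions for large networks, keeping the graph structure throughout. We begin by describing the model.

Let $V_n=\{1,\dots,n\}$ be the set of nodes, where $n\ge3$, and let $E_n$ be the set of all $N=\binom n2$ pairs of nodes, called \emph{links}. Link $e$ has capacity $C_e\ge0$. Calls between its two ends arrive in a Poisson stream of rate $\lambda_e$, and durations are exponential with mean~1; all streams and durations are independent. When a call arrives, a \emph{policy} either rejects it, so that it is \emph{lost}, or assigns it to a \emph{route}: a path between its endpoints with spare capacity on every link. The call then holds one unit on each of these links until it ends. It is \emph{direct} if its route is a single link, and \emph{indirect} otherwise. A policy may use the entire past and its own randomisation. The \emph{load} $X_t(e)$ is the number of calls using $e$ at time~$t$. An \emph{initial state} is any deterministic arrangement of calls on routes of one or two links that respects the capacities.

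For a time horizon $T\ge1$, the \emph{frequency} of a class of events is the expected number of them in $[0,T]$, divided by $NT$. Let $\ell_T$ be the frequency of lost calls. The \emph{optimal loss rate} $\ell^*$ is the infimum of $\limsup_{T\to\infty}\ell_T$ over all policies, for an initially empty network.

Our first three theorems concern the \emph{uniform network}, in which $C_e=C\ge1$ and $\lambda_e=\lambda>0$ for all $e$. Fix a \emph{threshold} $k\in\{0,\dots,C\}$ and a number of choices $d\in\{1,2,\dots,\infty\}$. A two-link route is \emph{admissible} if both its links have load less than $k$. In other words, $C-k$ units on each link are kept for direct calls, a device known as \emph{trunk reservation}. Every call comes with a list of $d$ two-link routes between its endpoints, chosen independently and uniformly. In each of the following algorithms, a call is routed directly if it can be. Otherwise it is \emph{blocked}; it then takes an admissible route from its list, and is lost if there is none.
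\begin{itemize}
\item FDAR takes the first admissible route on the list.
\item BDAR takes the first of the admissible routes for which the larger of the two loads is least.
\item LDAR is BDAR with ties resolved in favour of the longest idle time, and only then by position on the list. The \emph{idle time} of a link is the time since a call using it last ended (infinite if none has), and that of a route is the smaller of the idle times of its links.
\end{itemize}
The model of~\cite{l12} is BDAR with $k=C$. BDAR with $d=\infty$ is least busy alternative routing.

Let $\pi_k$ be the distribution on $\{k,\dots,C\}$ with $\pi_k(j)$ proportional to $\lambda^j/j!$, and set
\[
a_k=k\pi_k(k),\qquad b_k=\lambda\pi_k(C),\qquad L_k=b_k-\tfrac12a_k,\qquad L=\min_{0\le k\le C}L_k .
\]
A link that is refilled whenever its load drops below $k$ blocks calls at rate $b_k$ and absorbs indirect calls at rate $a_k$; each indirect call needs two links. It is immediate that $L<0$ for $\lambda<\lambda_c$ and $L>0$ for $\lambda>\lambda_c$, where
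\[
\lambda_c=\max_{1\le k\le C}\Big(\frac{C!}{2\,(k-1)!}\Big)^{1/(C-k+1)}.
\]
For every $n$ we have $\ell^*\ge L^+=\max(L,0)$; see Lemma~\ref{lem.first}. Let $\bar\xi(j)$ denote the expected proportion of links with load $j$, averaged over $[0,T]$.

\begin{theorem}\label{thm.bdar}
Fix $\lambda$, $C$, $k$ and $\eps>0$. There is an $n_0$ such that the following hold for both BDAR and FDAR with threshold $k$, from every initial state, whenever $\min(n,d,T)\ge n_0$.
\begin{enumerate}
\item[(i)] $\ell_T\le L_k^++\eps$. In particular, if $L_k=L$ then $\ell_T\le\ell^*+\eps$.
\item[(ii)] If $L_j>0$ for all $j\le k$, then $|\ell_T-L_k|\le\eps$, and $|\bar\xi(j)-\pi_k(j)|\le\eps$ for every $j$.
\end{enumerate}
\end{theorem}

No relation between $n$, $d$ and $T$ is imposed. Letting $T\to\infty$ gives the same conclusions in equilibrium. Keeping $T$ fixed shows that the network recovers from any congested state in a time independent of its size. If $k\le\lceil\lambda\rceil$, then by~\eqref{eq.convex} below either $L_k\le0$ or (ii) applies. For all these thresholds, therefore, $\ell_T\to L_k^+$ uniformly over initial states, and the loss rate shows no bistability.

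The next two theorems give the speed of convergence. A \emph{$d$-choice policy} is any policy that uses a two-link route only if it is on the call's list. Such a policy may inspect the whole network, and may use longer routes freely. Every policy is an $\infty$-choice policy.

\begin{theorem}\label{thm.sharp}
Suppose that $\lambda>\lambda_c$, that $L_k=L$ for exactly one $k$, and that this $k$ is not~$0$. There are constants $c,K>0$ such that the following hold for all sufficiently large $n$, all $d$ and $T$, and every initial state, with $m=\min(d,n)$.
\begin{enumerate}
\item[(i)] Every $d$-choice policy has $\ell_T\ge L+cm^{-1/2}-K/T$.
\item[(ii)] LDAR with threshold $k$ has $\ell_T\le L+Km^{-1/2}+K/T$.
\end{enumerate}
In particular, $\ell^*=L+\Theta(n^{-1/2})$.
\end{theorem}

The $L_k$ are distinct rational functions of $\lambda$, so uniqueness fails for only finitely many $\lambda$. If $L_0=L$, then direct routing alone attains $L$, and $\ell^*=L$ for every $n$.

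\begin{theorem}\label{thm.exp}
If $\lambda<\lambda_c$, there are constants $c,K>0$ such that $e^{-Kn}\le\ell^*\le e^{-cn}$ for all sufficiently large $n$.
\end{theorem}

We now drop all symmetry. Let $\cP_e$ be the polygon of pairs $(x_e,z_e)=(\sum_jx_e(j),\sum_jz_e(j))$ for which there is a distribution $p_e$ on $\{0,\dots,C_e\}$ with
\begin{equation}\label{eq.link}
\begin{gathered}
0\le x_e(j)\le\lambda_ep_e(j),\qquad z_e(j)\ge0,\\
x_e(j)+z_e(j)=(j+1)p_e(j+1),
\end{gathered}
\end{equation}
for $0\le j<C_e$. Here $x_e(j)$ and $z_e(j)$ stand for the rates at which $e$ takes on direct and indirect calls at load $j$. Let $\cR_e$ be the set of paths of at least two links joining the ends of $e$. Let $N\Lambda$ be the minimum of $\sum_e(\lambda_e-x_e)-\sum_ry_r$ subject to
\begin{equation}\label{eq.lp}
(x_e,z_e)\in\cP_e,\qquad y_r\ge0,\qquad \sum_{r\in\cR_e}y_r\le\lambda_e-x_e,\qquad \sum_{r\ni e}y_r\le z_e .
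\end{equation}

\begin{theorem}\label{thm.general}
For all $\lambda$, $C$ and $\eps>0$ there is an $n_0$ such that every network with $n\ge n_0$ nodes, arrival rates $\lambda_e\in[0,\lambda]$ and capacities $C_e\in\{0,\dots,C\}$ satisfies
\[
\Lambda\le\ell^*\le\Lambda+\eps .
\]
The same is true if, for some $h\ge2$, routes are limited to $h$ links both for policies and in~\eqref{eq.lp}.
\end{theorem}

Capacities may vanish, so Theorem~\ref{thm.general} applies to every dense graph with every bounded traffic matrix.

The closest earlier work is that of Hunt and Laws~\cite{hl} and Kelly~\cite{k94}. Hunt and Laws combined weak convergence with linear programming to show that least busy alternative routing with trunk reservation is asymptotically optimal as the number of links grows. The form of the optimal policy, and the kind of argument giving $\ell^*\ge L^+$, are due to these authors. To our knowledge, the result of~\cite{hl} concerns the exchangeable model, in which any two links may serve as a route. Theorem~\ref{thm.bdar} is the corresponding statement for the graph itself, where the available links could be so placed that they form few useful routes. It also shows that the first admissible route is as good, to first order, as the least busy one.

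Kelly~\cite{k94} bounded the performance of all policies in a general network by joining single-link control problems through a network flow, and proposed the bound as one that large highly connected networks can approach. Linear programmes of the type~\eqref{eq.lp} were studied further by Gibbens and Kelly~\cite{gk} and by Bertsimas and Chryssikou~\cite{bc}. We know of no previous proof that such a bound is attained for arbitrary capacities and traffic. A threshold separating two kinds of behaviour of the loss rate was found by Mitra and Gibbens~\cite{mg} within a fixed-point approximation. We know of no rigorous precursor of Theorems~\ref{thm.sharp} and~\ref{thm.exp}.

Bistability in the absence of reservation was described by Gibbens, Hunt and Kelly~\cite{ghk}. Olesker-Taylor~\cite{ot} proved, for a simplified model without graph structure and with large capacity, that it occurs and that reservation removes it. On the graph, laws of large numbers over limited times are given in~\cite{ch,gm,l12}. Brightwell and Luczak~\cite{bl} treat the equilibrium of BDAR with $k=C$ when $\lambda<1/(8d+4)$ or $\lambda\ge8000C^2d\log(240C^2d)$. Any fixed $\lambda$ falls outside both ranges once $d$ is large. For that model with large $d$, Theorem~\ref{thm.bdar} gives the limiting loss rate as $0$ for $\lambda\le C/2$, and as $\lambda-C/2$ for $\lambda>\lambda_c$.

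Our proofs use no differential equation. Section~\ref{S:conc} contains a concentration inequality for Markov chains that jump in pairs. In Section~\ref{S:lower} we derive balance equations and prove lower bounds, including Theorem~\ref{thm.sharp}(i). In Section~\ref{S:couple} we couple the network to a simpler process and explain the main idea. Section~\ref{S:cover} shows that the available links always offer routes to enough calls. Theorems~\ref{thm.bdar} and~\ref{thm.sharp}(ii) are proved in Section~\ref{S:main}, and Theorems~\ref{thm.exp} and~\ref{thm.general} in Section~\ref{S:general}. Section~\ref{S:ext} records what remains open.

Throughout, $K$ and $c$ are positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $\lambda$, $C$ and any parameter shown as a subscript, unless we say otherwise.

\section{Concentration inequalities}\label{S:conc}

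A two-link call changes two loads at once, and the policy chooses which links are paired in this way. The inequality below shows that such pairing has little effect on exponential moments, however it is chosen. It is a dynamic analogue of Finner's generalised H\"older inequality~\cite{finner}.

Let $Z=(Z^i)_{i\in I}$ be a right-continuous process with finitely many coordinates, each taking finitely many values, adapted to a filtration $(\cF_s)$. Assume that its jumps have bounded intensities, and that \emph{no jump changes more than two coordinates}. Let $\widetilde A^i_s(z)$ be the intensity with which $Z^i$ jumps to $z$. For each $i$, we compare $Z^i$ with a Markov chain having transition operators $P^i_{s,t}$ and jump rates $A^i_s(\cdot,\cdot)$ that are piecewise constant in $s$. Put
\[
\Delta_s=\sum_i\sum_{z\ne Z^i_s}\big|\widetilde A^i_s(z)-A^i_s(Z^i_s,z)\big| .
\]

\begin{theorem}\label{thm.conc}
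Let $g_i$ be positive functions with $\max g_i\le B\min g_i$ for each $i$. Then, for $t'\le t$,
\[
\E\Big[\exp\Big(-B^2\int_{t'}^t\Delta_s\,ds\Big)\prod_ig_i(Z^i_t)\;\Big|\;\cF_{t'}\Big]\le\prod_i\big((P^i_{t',t}g_i^2)(Z^i_{t'})\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $h_i(s,\cdot)=P^i_{s,t}g_i^2$ and $\Pi_s=\prod_ih_i(s,Z^i_s)^{1/2}$. A jump multiplies at most two of the $h_i(s,Z_s^i)$, by factors $\phi$ and $\phi'$ say, and
\[
\sqrt{\phi\phi'}-1\le\tfrac12(\phi-1)+\tfrac12(\phi'-1).
\]
Hence the drift of $\Pi_s$ is at most $\Pi_s$ times
\[
\frac12\sum_i\Big[\frac{\partial_sh_i(s,Z^i_s)}{h_i(s,Z^i_s)}+\sum_{z\ne Z^i_s}\widetilde A^i_s(z)\Big(\frac{h_i(s,z)}{h_i(s,Z^i_s)}-1\Big)\Big].
\]
By the backward equation, this would vanish if $\widetilde A^i_s(z)$ were replaced by $A^i_s(Z^i_s,z)$. The ratios $h_i(s,z)/h_i(s,Z^i_s)$ lie in $[0,B^2]$, so the expression is at most $B^2\Delta_s$. Thus $\Pi_s\exp(-B^2\int_{t'}^s\Delta)$ is a bounded supermartingale on $[t',t]$, which gives the result.
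\end{proof}

Suppose in particular that $\Delta\equiv0$, that $Z_0$ is deterministic, and that $\chi_i\in\{0,1\}$ is a function of $Z^i_t$. Taking $g_i=e^{\gamma_i\chi_i}$ and using $1+x\le e^x$, we obtain, for any real numbers $\gamma_i$,
\begin{equation}\label{eq.mgf}
\E\exp\Big(\sum_i\gamma_i\chi_i\Big)\le\exp\Big(\frac12\sum_i(e^{2\gamma_i}-1)\E\chi_i\Big).
\end{equation}

\section{Balance equations and lower bounds}\label{S:lower}

The network is uniform from here until the proof of Theorem~\ref{thm.general}. Since $j\pi_k(j)=\lambda\pi_k(j-1)$ for $j>k$, the mean of $\pi_k$ is $a_k+\lambda-b_k$. Therefore $L_k$ is the mean of $\frac12(\lambda-j+\lambda\I_{j=C})$ under $\pi_k$, and so, for $k\ge1$,
\begin{equation}\label{eq.convex}
L_{k-1}=\pi_{k-1}(k-1)\,\frac{\lambda-k+1}2+\big(1-\pi_{k-1}(k-1)\big)L_k .
\end{equation}

Let $c_0,\dots,c_{C-1}\in[0,1]$ and $c_C=1$. We regard $c_j$ as the price of a unit of capacity on a link of load $j$. The \emph{excess} of an indirect call is the sum of the prices of its links just before its arrival, minus~1. Let $\mathcal E$ be the expected total excess in $[0,T]$, divided by $NT$. Then every policy satisfies
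\begin{equation}\label{eq.price}
\ell_T\ge\sum_{j=0}^C\bar\xi(j)(\lambda c_j-jc_{j-1})+\mathcal E-C/T .
\end{equation}
To see this, consider the number of calls accepted by time $t$ minus $\sum_e\sum_{i<X_t(e)}c_i$. A direct call on a link of load $j$ increases this quantity by $1-c_j\ge0$, and such calls are accepted at rate at most $\lambda$. Departures from that link increase it at mean rate $jc_{j-1}$. An indirect call decreases it by its excess. The double sum lies in $[0,CN]$, and accepted calls have frequency $\lambda-\ell_T$, so~\eqref{eq.price} follows.

For each $k$ define prices by $c^k_C=1$,
\[
c^k_j=\tfrac12\quad(j<k),\qquad c^k_j=\frac{b_{j+1}-L_k}{a_{j+1}}=\frac12+\frac{L_{j+1}-L_k}{a_{j+1}}\quad(k\le j<C).
\]

\begin{lemma}\label{lem.first}
The prices $c^k_j$ lie in $[0,1]$. The quantity $\lambda c^k_j-jc^k_{j-1}$ equals $L_k$ for $j\ge k$, and $(\lambda-j)/2$ for $j<k$. Every policy has $\ell_T\ge L-C/T$.
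\end{lemma}

\begin{proof}
Both $b_i$ and the mean of $\pi_i$ increase with $i$. So for $k\le j<C$ we have $b_{j+1}-a_{j+1}\le b_k-a_k\le L_k\le b_k\le b_{j+1}$, which is the first assertion. With $\omega_j=\lambda^j/j!$ and $\omega_{-1}=0$, the definitions give
\[
\lambda\omega_jc^k_j=\lambda\omega_C-L_k\sum_{j<i\le C}\omega_i\qquad(k-1\le j\le C).
\]
Subtracting consecutive equations, and using $\lambda\omega_{j-1}=j\omega_j$, gives the second assertion for $j\ge k$; it is clear for $j<k$.

Now let $L_k=L$. All the prices $c^k_j$ are then at least $\frac12$, so every excess is non-negative. Also~\eqref{eq.convex} shows that $(\lambda-j)/2\ge L$ for $j<k$. The last assertion follows from~\eqref{eq.price}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}(i)]
Put $\delta=\ell_T-L+C/T$. Call an indirect call \emph{proper} if it takes an admissible two-link route. As the minimiser $k$ is unique, we have $(\lambda-j)/2>L$ for $j<k$, and $c^k_j>\frac12$ for $j\ge k$. Hence~\eqref{eq.price} shows that $\sum_{j<k}\bar\xi(j)\le K\delta$, and that indirect calls which are not proper have frequency at most $K\delta$.

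Next use~\eqref{eq.price} with the prices $c^0_j$. Each excess is at least $-1$, so indirect calls have frequency at least $L_0-\ell_T-C/T=L_0-L-\delta$. Thus proper calls have frequency at least $L_0-L-K\delta$.

We bound this frequency from above. For a node $w$, let $Q_w=\sum_{u\ne w}(k-X_t(uw))^+$. Let $D=\eta n/\sqrt m$, where $\eta>0$ is a small constant; then $D\ge4$ for large $n$. A given route is on a call's list with probability at most $3m/n$. So while $Q_w\le2D$, proper calls are routed via $w$ at rate at most $6\lambda D^2m/n$. Summed over $w$, such calls have frequency at most $K\eta^2$.

Every other proper call via $w$ lowers $(Q_w-D)^+$ by~2. This quantity starts at no more than $Cn$. It can rise only when a call using a link at $w$ ends, which happens at rate at most $Cn$. It then rises by at most~2, and only if $Q_w>D-2\ge D/2$. So these other proper calls have frequency at most
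\[
\frac{Cn}{NT}\sum_w\Big(1+\int_0^T\P(Q_w>D/2)\,dt\Big)\le\frac KT+\frac{Kn}D\sum_{j<k}\bar\xi(j),
\]
by Markov's inequality. Altogether,
\[
L_0-L\le K\delta+K\eta^2+K/T+K\delta\sqrt m/\eta .
\]
Since $L_0>L$, fixing $\eta$ small enough gives $\delta\ge cm^{-1/2}-K/T$.
\end{proof}

We end this section with the balance equations for our three algorithms. For $j\ge1$, let $\rho_j$ be the frequency with which indirect calls raise the load of a link to $j$, each link of a route being counted separately. The vectors $\pi_0,\dots,\pi_C$ form a basis of $\mathbb R^{C+1}$, so we may write $\bar\xi=\sum_j\theta_j\pi_j$, where $\sum_j\theta_j=1$.

\begin{lemma}\label{lem.mixture}
Under FDAR, BDAR or LDAR with threshold $k\ge1$, we have $\theta_0\ge0$, $a_j\theta_j=\rho_j+O(1/T)$ for $j\ge1$, and
\[
\ell_T=\sum_j\theta_jL_j+O(1/T),\qquad \rho_k\le a_k+O(1/T).
\]
\end{lemma}

\begin{proof}
Clearly $\theta_0=\bar\xi(0)/\pi_0(0)\ge0$. On each link, the numbers of steps from $j-1$ to $j$ and from $j$ to $j-1$ differ by at most~1, so $j\bar\xi(j)-\lambda\bar\xi(j-1)=\rho_j+O(1/T)$. The left side is $a_j\theta_j$, because $j\pi_i(j)-\lambda\pi_i(j-1)=a_j\I_{i=j}$. The formula for $\ell_T$ now follows from $\ell_T=\lambda\bar\xi(C)-\frac12\sum_j\rho_j$. Finally, every $\theta_j$ is at least $-O(1/T)$, so $\theta_k\le1+O(1/T)$.
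\end{proof}

\section{Coupling}\label{S:couple}

If $k=0$, each load is a birth and death chain with equilibrium $\pi_0$, and Theorem~\ref{thm.bdar} is trivial. In Sections~\ref{S:couple}--\ref{S:main} we fix $k\ge1$ and one of the three algorithms, and write $a=a_k$ and $b=b_k$.

We construct a process $Y_t(e)\ge X_t(e)$, starting from $Y_0(e)=\max(X_0(e),k)$. Think of link $e$ as carrying $Y_t(e)-X_t(e)$ \emph{ghosts} in addition to its calls. The link has $C$ Poisson clocks of rate~1, independent of each other, of other links' clocks, and of the network. When the $i$th clock rings and there are at least $i$ ghosts, one ghost ends. An \emph{ending} on $e$ is the end of a ghost on $e$ or of a call using $e$. The value $Y(e)$ changes only in the following two ways:
\begin{itemize}
\item when a call arrives for the pair $e$, it becomes $\min(Y(e)+1,C)$;
\item at an ending on $e$, it becomes $\max(Y(e)-1,k)$.
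\end{itemize}
These rules preserve $X\le Y$, since an indirect call never raises a load above $k$. Ghosts have no influence on the network.

Endings on $e$ have intensity $Y_t(e)$. So, with respect to the filtration of the whole system, each $Y(e)$ is a birth and death chain with equilibrium $\pi_k$, to which it converges exponentially fast. An ending that occurs while $Y(e)=k$ is called a \emph{reflection}. A call for the pair $e$ is \emph{critical} if it arrives while $Y(e)=C$; every blocked call is critical. Reflections have frequency $a+O(1/T)$, and critical calls have frequency $b+O(1/T)$.

At each reflection we place a \emph{mark} on the link. The mark is removed at the first subsequent event of one of two kinds. It is \emph{spoiled} by an ending on $e$ or by an arrival for the pair $e$. It is \emph{used} by an indirect call that raises $X(e)$ to $k$. A link thus has at most one mark at a time, and
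\[
X_t(e)<k=Y_t(e)\quad\text{whenever $e$ is marked.}
\]
Let $aq(s)$ be the frequency of reflections whose mark lasts for longer than $s$. Then $q$ is non-increasing and $q(0)=1+O(1/T)$. Let $U(s)$ be the frequency with which marks of age at most $s$ are used.

\begin{lemma}\label{lem.young}
For every $s>0$,
\[
U(s)\ge a\big(1-q(s)\big)-K\int_0^sq-K/T .
\]
\end{lemma}

\begin{proof}
Consider the marks placed during $[0,T]$. The expected number removed by age $s$ is $aNT(q(0)-q(s))$. Each mark is spoiled with intensity $\lambda+k$, so the expected number spoiled by age $s$ is $(\lambda+k)aNT\int_0^sq$. The rest of those removed by age $s$ are used, and at most $N$ of them are used after time $T$.
\end{proof}

For $m\le d$, say that a call is \emph{$(s,m)$-covered} if, on one of the first $m$ routes of its list, both links have marks of age greater than $s$. Such a route is admissible, so a covered call is never lost. Let $\beta(s,m)$ be the frequency of critical calls that are not $(s,m)$-covered.

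Here is the plan, stated informally. Take $s$ small but much larger than $m^{-1/2}$. We shall show that, wherever the old marks lie, they cover a proportion of critical calls that is at least about $q(s)$. Thus $\beta\lesssim b(1-q)$. Young marks are used at frequency about $a(1-q)$, essentially by uncovered calls only, and each call uses at most two. The uncovered calls also include all the lost ones. Hence
\[
\ell_T\lesssim b(1-q)-\tfrac12a(1-q)=(1-q)L_k .
\]
We never need to identify $q$, or to show that the network becomes uniform.

\section{Covering estimates for the routing model}\label{S:cover}

For a graph $W$ on $V_n$, let $|W|$ be its number of edges, and let $e_W(S,S')$ be the number of pairs $(u,v)\in S\times S'$ with $uv\in W$. For $R\subseteq V_n$, let $\Gamma(W,R)\subseteq E_n$ be the set of pairs that have a common $W$-neighbour in $R$. The first lemma says that, if $W$ nowhere has density much above $p$, then its two-edge paths join at least about $|W|/p$ pairs. It is essential that the constant factor can be taken close to~1. This comes from the averaging inequality behind the friendship paradox~\cite{feld}.

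\begin{lemma}\label{lem.graph}
Let $0<p\le1$, $\kappa\ge1$, $\sigma\ge0$ and $0<\eta<\frac12$. Suppose that
\begin{equation}\label{eq.sparse}
e_W(S,S')\le p|S||S'|+\kappa(|S|+|S'|)+\sigma n\qquad\text{for all }S,S'\subseteq V_n .
\end{equation}
Let $R$ be the set of nodes obtained in $m\le n$ independent uniform draws from $V_n$. Then
\[
\E|\Gamma(W,R)|\ge(1-2\eta)\frac{|W|}p-\frac{9\kappa n^2}{\eta^2mp^2}-\sigma n^2 .
\]
\end{lemma}

\begin{proof}
Put $\nu=\kappa/(\eta p)$ and $D=8\nu n/(\eta m)$. Delete nodes of degree less than $D$, one at a time, for as long as possible. The remaining graph $W'$ has $|W'|\ge|W|-Dn$, and all its degrees $D_u$ are at least $D$.

For a node $u$ of $W'$, let $S_u$ be the set of its $W'$-neighbours in $R$, and let $S'_u$ be the set of all $W'$-neighbours of nodes in $S_u$. Each node lies in $R$ with probability at least $m/2n$, and these events are negatively correlated. So $|S_u|$ has mean at least $4\nu/\eta$, and its variance is at most its mean. By Chebyshev's inequality, $\P(|S_u|<\nu)\le\eta$.

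We have $\sum_{w\in S_u}D_w=e_{W'}(S_u,S'_u)$. If $|S_u|\ge\nu$, then~\eqref{eq.sparse} gives
\[
\frac1{|S_u|}\sum_{w\in S_u}D_w\le(1+\eta)p|S'_u|+\kappa+\sigma np .
\]
Given its size, $S_u$ is a uniformly random set of neighbours of $u$. Therefore
\[
\frac{1-\eta}{D_u}\sum_{w:\,uw\in W'}D_w\le(1+\eta)p\E|S'_u|+\kappa+\sigma np .
\]
Now sum over $u$, using $\sum_u|S'_u|\le2|\Gamma(W,R)|+n$ and
\[
\sum_u\frac1{D_u}\sum_{w:\,uw\in W'}D_w=\sum_{uw\in W'}\Big(\frac{D_w}{D_u}+\frac{D_u}{D_w}\Big)\ge2|W'| .
\]
We find that $\E|\Gamma(W,R)|\ge(1-2\eta)|W'|/p-\kappa n/p-\sigma n^2$. The lemma follows, as $Dn/p=8\kappa n^2/(\eta^2mp^2)$ and $\kappa n/p\le\kappa n^2/(mp^2)$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem.cover}
Let $0<\eta\le1/(10C)$, $0<s\le1$ and $1\le m\le\min(d,n)$. Then
\begin{multline*}
\beta(s,m)\le b\Big(1-(1-7\eta)\,q\big((1+\eta)s\big)\Big)\\
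+K_\eta\Big[(ms^2)^{-3/4}+\Big(\frac{\log n}{ns}\Big)^{3/4}+\frac1T\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Both $\beta$ and $q$ are at most $K$, so there is nothing to prove if a term in the square bracket exceeds a positive constant depending on $\eta$. We may also assume that
\begin{equation}\label{eq.msmall}
m\le c_\eta n/(s\log n),
\end{equation}
for a constant $c_\eta$ to be chosen below. Indeed, $\beta$ is non-increasing in $m$, so we can replace a larger $m$ by the integer part of the right side. The first term in the bracket is then at most a constant multiple of the second. If that integer part is zero, the second term is bounded below. Finally, we may assume that $\zeta=1/(ms^2)$ is at most~1.

Choose $t_0=t_0(\eta)\ge2$ so that $\P(Y_t(e)=j)$ lies within a factor $1\pm\eta$ of $\pi_k(j)$, for all $j$ and all $t\ge t_0-2$. Choose $\gamma=\gamma(\eta)>0$ with $e^{4\gamma}-1\le4\gamma(1+\eta)$ and $1-e^{-2\gamma}\ge2\gamma(1-\eta)$. Fix $t\ge t_0$, and define three sets of links:
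\begin{align*}
G&=\{e:\text{there is a reflection on $e$ during }[t-(1+\eta)s,\,t-s]\},\\
W_t&=\{e:\text{at time $t$, $e$ has a mark with age in }(s,(1+\eta)s]\},\\
F&=\{e:Y_t(e)=C\}.
\end{align*}
Then $W_t\subseteq G$. Let $Z^e$ consist of $Y(e)$ and a flag recording whether a reflection has yet occurred on $e$ in the above interval. Each $Z^e$ is a Markov chain with respect to the whole filtration, and at most two of them jump together. So~\eqref{eq.mgf} applies to the indicators of $G$, and to those of $F$.

We first verify~\eqref{eq.sparse}. Put $p=(1+\eta)^2a\eta s\le1$, so that $\P(e\in G)\le p/(1+\eta)$. For fixed $S$ and $S'$, the number $e_G(S,S')$ is a combination of the indicators $\I_{e\in G}$, with coefficients in $\{0,1,2\}$ summing to at most $|S||S'|$. By~\eqref{eq.mgf},
\[
\E\exp\big(\gamma(e_G(S,S')-p|S||S'|)\big)\le1 .
\]
Set $\kappa=1+\gamma^{-1}\log(1/\zeta)$, and let $\sigma\ge0$ be the least number for which $G$ satisfies~\eqref{eq.sparse}. Then
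\[
\E e^{\gamma\sigma n}\le\sum_{S,S'}\zeta^{|S|+|S'|}\le e^{2\zeta n},
\]
so $\E\sigma\le2\zeta/\gamma$. Let $R$ be as in Lemma~\ref{lem.graph}, independent of everything else. Applying that lemma conditionally to the subgraph $W_t$ of $G$, and using $\zeta\log(e/\zeta)\le K\zeta^{3/4}$, we get
\begin{equation}\label{eq.pairs}
\E|\Gamma(W_t,R)|\ge(1-2\eta)\E|W_t|/p-K_\eta N\zeta^{3/4}.
\end{equation}

Next we show that $F$ contains nearly its fair share of these pairs, although $F$ and $W_t$ are dependent. For $J\subseteq V_n\times V_n$, let $\Gamma_J$ be the set of links $uv$ such that $(w,u),(w,v)\in J$ for some $w$. Put
\[
\Sigma=\max_J\Big((1-\eta)^2\pi_k(C)|\Gamma_J|-|F\cap\Gamma_J|-2\gamma^{-1}|J|\log n\Big).
\]
Applying~\eqref{eq.mgf} for each $J$, with $\gamma_e=-\gamma\I_{e\in\Gamma_J}$, gives $\E e^{\gamma\Sigma}\le\sum_Jn^{-2|J|}\le e$. Hence $\E\Sigma\le1/\gamma$. Now take $J=\{(w,u):w\in R,\ uw\in W_t\}$. Then $\Gamma_J=\Gamma(W_t,R)$ and $\E|J|\le2m\E|W_t|/n$, so
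\[
\lambda\E|F\cap\Gamma(W_t,R)|\ge(1-\eta)^2b\E|\Gamma(W_t,R)|-\frac{4\lambda m\log n}{\gamma n}\E|W_t|-\frac\lambda\gamma .
\]
We choose $c_\eta$ in~\eqref{eq.msmall} so that the coefficient $4\lambda m\log n/(\gamma n)$ is at most $\eta b/p$. With~\eqref{eq.pairs}, this yields
\begin{equation}\label{eq.rate}
\lambda\E|F\cap\Gamma(W_t,R)|\ge(1-5\eta)\,b\E|W_t|/p-K_\eta N\zeta^{3/4}.
\end{equation}

The intermediate nodes on the list of a call for $uv$ are drawn from $V_n\setminus\{u,v\}$. The first $m$ of them are therefore at least as likely as $R$ to include a common $W_t$-neighbour of $u$ and $v$. So the left side of~\eqref{eq.rate} is a lower bound on the mean rate of covered critical calls at time $t$.

A mark placed during $[t_0,T-2]$ that lasts longer than $(1+\eta)s$ keeps its link in $W_t$ for a subinterval of $[t_0,T]$ of length $\eta s$. Thus, for $T\ge t_0+2$ as we may assume,
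\[
\int_{t_0}^T\E|W_t|\,dt\ge\eta s\,\Big(aNT\,q\big((1+\eta)s\big)-K_\eta N\Big).
\]
Integrating~\eqref{eq.rate} shows that covered critical calls have frequency at least $(1-7\eta)b\,q((1+\eta)s)-K_\eta(\zeta^{3/4}+1/T)$. Subtract this from the frequency $b+O(1/T)$ of all critical calls.
\end{proof}

\section{Proofs of Theorem~\ref{thm.bdar} and Theorem~\ref{thm.sharp}}\label{S:main}

We start with LDAR, whose tie-breaking rule keeps covered calls away from links with a short idle time.

\begin{proof}[Proof of Theorem~\ref{thm.sharp}(ii)]
Let $0<s\le1/(2C)$. Let $U'(s)$ be the frequency with which an indirect call raises to $k$ the load of a link whose idle time is at most $s$. We claim that
\begin{equation}\label{eq.ldar}
\ell_T+\tfrac12U'(s)\le\beta(s,m).
\end{equation}
Suppose that a blocked call is $(s,m)$-covered and raises some load to $k$. Its route has larger load $k-1$, so all the admissible routes on its list are tied. The covering route has idle time greater than $s$, and hence so does the route chosen. Thus covered calls contribute nothing to the left side of~\eqref{eq.ldar}. Any other blocked call contributes at most~1, which proves the claim.

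If a mark of age at most $s$ is used on a link of idle time greater than $s$, then the mark was placed when a ghost ended. So one of the link's $C$ clocks rang during the preceding time $s$. The clocks are independent of the network, and conditioning on the whole history of the network gives
\[
U(s)\le U'(s)+Cs\big(\rho_k-U'(s)\big).
\]
By Lemmas~\ref{lem.mixture} and~\ref{lem.young},
\[
(1-Cs)\big(a-U'(s)\big)\le a-U(s)+K/T\le aq(s)+K\int_0^sq+K/T .
\]
Since $sq(s)\le\int_0^sq$, the factor $1-Cs$ can be dropped at the cost of increasing $K$. Now~\eqref{eq.ldar} and Lemma~\ref{lem.cover} give
\begin{multline}\label{eq.rec}
\ell_T-L_k\le\frac a2q(s)-(1-7\eta)b\,q\big((1+\eta)s\big)+K\int_0^sq\\
+K_\eta\Big[(ms^2)^{-3/4}+\Big(\frac{\log n}{ns}\Big)^{3/4}+\frac1T\Big].
\end{multline}

We have $b>a/2$, because $L_k>0$. So we can fix $\eta$, and then $s_0\le1/(2C)$, such that
\begin{equation}\label{eq.choice}
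\frac a2-\frac{1-7\eta}{1+\eta}\,b+Ks_0\le0,
\end{equation}
with $K$ as in~\eqref{eq.rec}. Let $s_1=m^{-1/2}$. We may assume that $s_1\le s_0/2$, as otherwise the result is trivial. Write $I=\int_0^{s_0}q$, and note that
\[
\int_{s_1}^{s_0}q\big((1+\eta)s\big)\,ds\ge\frac I{1+\eta}-O(s_1).
\]
Integrate~\eqref{eq.rec} over $[s_1,s_0]$. By~\eqref{eq.choice}, the terms involving $q$ contribute at most $O(s_1)$. The square bracket integrates to at most $2m^{-1/2}+4(\log n/n)^{3/4}+1/T$. Hence $(s_0-s_1)(\ell_T-L_k)\le K(m^{-1/2}+1/T)$, as required.
\end{proof}

Under BDAR and FDAR, a covered call may well use a young mark. However, it takes a route from early in its list, and such a route is unlikely to be extremely young. Averaging over many scales $s$ makes this weaker fact sufficient.

Let $\alpha_t(e)$ be the time since the last ending on $e$, replaced by~1 if it exceeds~1 or there has been no ending. A route with links $e$ and $f$ is \emph{$s$-fresh} if $\alpha_t(e)\alpha_t(f)\le s^2$.

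\begin{lemma}\label{lem.fresh}
For $0<s<1$ and $t\ge0$, the expected proportion of two-link routes that are $s$-fresh at time $t$ is at most $Ks^2(1+\log(1/s))+K/n$.
\end{lemma}

\begin{proof}
There are $N(n-2)$ such routes. The expected number on which a call ends during $[t-1,t]$ is at most $CN$, and these account for the term $K/n$.

Fix a route $\{e,f\}$, and let $\mathcal A$ be the event that no call on it ends during $[t-1,t]$. On $\mathcal A$, no endings on $e$ and $f$ in this interval are simultaneous. Endings on a link have intensity at most $C$. So the expected number of non-simultaneous pairs of endings, one on $e$ in an interval of length $x$ and one on $f$ in an interval of length $x'$, is at most $C^2xx'$. It follows that, for all $x,x'>0$,
\[
\P\big(\mathcal A,\ \alpha_t(e)\le x,\ \alpha_t(f)\le x'\big)\le C^2xx' ;
\]
when $x$ or $x'$ is at least~1, only the other link need be considered. If the route is $s$-fresh, then $\alpha_t(e)\le2^{-i}$ and $\alpha_t(f)\le2^{i+1}s^2$ for some integer $i$ with $0\le i\le\log_2(1/s^2)$. Summing over $i$ completes the proof.
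\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bdar}]
We choose $\eta$ small, then a number $M$ large, and then require $\min(n,d,T)$ to be large. In this proof $o(1)$ denotes a quantity that can be made arbitrarily small in this way, uniformly over initial states. Let $\mu$ be the probability measure $ds/(Ms)$ on $[e^{-M},1]$, and put $Q=\int q\,d\mu$, so that $0\le Q\le1+o(1)$. As $\int s\,d\mu\le1/M$, Lemma~\ref{lem.young} gives
\begin{equation}\label{eq.U}
\int U\,d\mu\ge a(1-Q)-o(1).
\end{equation}

Let $H(s)$ be the frequency of calls that take an $s$-fresh route and use at least one mark. For $0<\alpha\le1$, the function $\psi(\alpha)=\mu([\alpha,1])=\min(1,M^{-1}\log(1/\alpha))$ is concave in $\log\alpha$. Consider a call that uses a mark, on a route whose links have $\alpha_t$-values $\alpha$ and $\alpha'$. On a marked link, this value is the age of the mark, truncated at~1. So the call contributes at most $\psi(\alpha)+\psi(\alpha')$ to $\int U\,d\mu$, and it contributes $\psi(\sqrt{\alpha\alpha'})$ to $\int H\,d\mu$. By concavity,
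\begin{equation}\label{eq.H}
\int U\,d\mu\le2\int H\,d\mu .
\end{equation}

Now let $e^{-M}\le s\le1/M$ and $m=\lceil M^{-3/2}s^{-2}\rceil$. Then $m\le\min(d,n)$ and $M^{1/2}\le m(Ms)^2\le2M^{1/2}$. Suppose that a call counted by $H(s)$ is $(Ms,m)$-covered. Since it uses a mark, its route has larger load $k-1$. Under BDAR as well as FDAR, this route is then the first admissible one on the list, and so is among the first $m$. By Lemma~\ref{lem.fresh}, calls with an $s$-fresh route among their first $m$ have frequency at most
\[
Km\big(s^2(1+M)+1/n\big)=o(1).
\]
Lost calls and calls counted by $H(s)$ form disjoint sets of critical calls, and no lost call is covered. Hence, by Lemma~\ref{lem.cover},
\[
\ell_T+H(s)\le\beta(Ms,m)+o(1)\le b\Big(1-q\big((1+\eta)Ms\big)\Big)+o(1),
\]
uniformly for $e^{-M}\le s\le1/M$.

Integrate this with respect to $\mu$. All the functions are bounded, the omitted range $(1/M,1]$ has measure $M^{-1}\log M$, and rescaling $s$ by $(1+\eta)M$ changes the integral of $q$ by $O(M^{-1}\log M)$. Thus $\ell_T+\int H\,d\mu\le b(1-Q)+o(1)$. With~\eqref{eq.U} and~\eqref{eq.H}, we obtain
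\begin{equation}\label{eq.final}
\ell_T\le(1-Q)L_k+o(1).
\end{equation}
This proves (i), in view of Lemma~\ref{lem.first}.

For (ii), note that $\rho_k\ge U(s)$ for every $s$. So Lemma~\ref{lem.mixture} and~\eqref{eq.U} give $\theta_k\ge1-Q-o(1)$. As $L_k>0$, it follows from~\eqref{eq.final} that $\sum_j\theta_jL_j\le\theta_kL_k+o(1)$. For $j>k$ we have $\rho_j=0$, and so $\theta_j=o(1)$. For $j<k$ we have $\theta_j\ge-o(1)$ and $L_j>0$, so these $\theta_j$ are also $o(1)$. Hence $\bar\xi=\pi_k+o(1)$ and $\ell_T=L_k+o(1)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm.exp} and Theorem~\ref{thm.general}}\label{S:general}

The policies in this section keep a record of \emph{dummy calls}. A dummy occupies one link for an exponential time of mean~1, and $Y_t(e)\le C_e$ now denotes the number of real and dummy calls on $e$. Dummies are added at a rate that makes each $Y(e)$ exactly a prescribed birth and death chain. A similar use of simulated components, in the control of restless bandits, appears in Hong, Xie, Chen and Wang~\cite{hxcw}.

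\begin{proof}[Proof of Theorem~\ref{thm.exp}]
Give every call a duration on arrival, hidden from the policy. The number of calls with a given endpoint that arrive in a given unit interval and have duration greater than~1 is Poisson with mean $\lambda(n-1)/e$. With probability at least $e^{-Kn}$ it exceeds $C(n-1)$, and then one of these calls must be lost. This proves the lower bound.

For the upper bound, take $k$ with $L_k<0$, so that $k\ge1$. Let $p=(1-\eta)\pi_k+\eta\pi_0$, where the constant $\eta>0$ is so small that
\[
2\lambda p(C)\,\frac{1+\eta}{1-\eta}\le(1-\eta)a_k .
\]
Put $\nu=(1-\eta)a_k/p(k-1)$. Then $p$ is the equilibrium of the chain on $\{0,\dots,C\}$ with birth rates $\lambda+\nu\I_{j=k-1}$ and death rates $j$. Call $Y$ \emph{regular} if, for all $u\ne v$ and all $i,j$, the number of nodes $w$ with $Y(uw)=i$ and $Y(wv)=j$ is within a factor $1\pm\eta$ of $p(i)p(j)(n-2)$.

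The policy routes a call for $e$ directly if $Y(e)<C$. Otherwise, if $Y$ is regular, it chooses uniformly among the two-link routes with $Y=k-1$ on both links; if $Y$ is not regular, it rejects the call. By regularity, a link with $Y=k-1$ receives indirect calls at rate at most
\[
2\lambda\,\frac{(1+\eta)p(C)p(k-1)}{(1-\eta)p(k-1)^2}\le\nu .
\]
The policy adds dummies to bring this rate up to $\nu$, so that each $Y(e)$ is the chain above. It remains to show that, for some constant $t_0$ and all $t\ge t_0$, the state $Y_t$ is irregular with probability at most $e^{-cn}$.

Fix $u,v,i,j$, let $S$ be the corresponding number of nodes $w$ at time $t$, and let $\bar S=p(i)p(j)(n-2)$. We apply Theorem~\ref{thm.conc} on $[t-t_0,t]$ to the coordinates $Z^w=(Y(uw),Y(wv))$, each compared with a pair of independent copies of the chain. Choose $t_0$ so that this pair, from any start, is at $(i,j)$ after time $t_0$ with probability within a factor $1\pm\eta/2$ of $p(i)p(j)$.

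No jump changes more than two of the $Z^w$. The two components of $Z^w$ jump together only because of a call with endpoints $u$ and $v$. So $\Delta_s\le3(\lambda+H)$, where $H$ is the number of such calls in progress at some time in $[t-t_0,t]$. As the network starts empty, $H$ is dominated by a Poisson variable of mean $\lambda(1+t_0)$. For $0<\gamma\le1$, the theorem gives
\[
\E\exp\big(\pm\gamma S-K(1+H)\big)\le\exp\big(\tfrac12(e^{\pm2\gamma}-1)(1\pm\eta/2)\bar S\big).
\]
Fixing $\gamma$ small, we deduce that, for every $\delta>0$,
\[
\P\big(|S-\bar S|>\eta\bar S\big)\le2e^{K(1+\delta n)-cn}+\P(H>\delta n).
\]
For a small fixed $\delta$, both terms are exponentially small in $n$. A union bound over $u,v,i,j$ finishes the proof.
\end{proof}

We turn to general networks. An optimal solution of~\eqref{eq.lp} may put all the flow of a pair on one route, and then the links of that route cannot be treated as independent. We first show that the flow can always be spread out. The analogous fact for fractional packings of graphs underlies the theorem of Haxell and R\"odl~\cite{hr}; see also Yuster~\cite{yuster}. We deduce it by duality from the coloured form of the graph removal lemma, for which see~\cite{at,ksv}.

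\begin{lemma}[removal lemma]\label{lem.removal}
Fix a finite set of colours, an edge-coloured graph $H$ on $i$ vertices, and $\eta>0$. There is a $\delta>0$ with the following property. If an edge-colouring of the complete graph on $n$ nodes contains at most $\delta n^i$ colour-preserving copies of $H$, then some set of at most $\eta n^2$ edges meets all of them.
\end{lemma}

Write $|r|$ for the number of links in a route $r$. If $r\in\cR_e$, write $e(r)=e$, and let $\bar r$ be the cycle $r\cup\{e\}$.

\begin{lemma}\label{lem.spread}
Given $\lambda$, $C$, $h$ and $\eps>0$, there is an $M$ such that the following holds for every network with $\lambda_e\le\lambda$ and $C_e\le C$. When routes are limited to $h$ links, adding the constraints $y_r\le Mn^{1-|r|}$ to~\eqref{eq.lp} increases $\Lambda$ by at most $\eps$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the maximum of $\sum_ex_e+\sum_ry_r$ subject to~\eqref{eq.lp}, and let $\Phi_M$ be the maximum with the added constraints. For multipliers $\sigma_e,\tau_e\ge0$, put
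\begin{align*}
D(\sigma,\tau)&=\sum_e\max_{(x,z)\in\cP_e}\big(x+\sigma_e(\lambda_e-x)+\tau_ez\big),\\
\delta_r&=1-\sigma_{e(r)}-\sum_{f\in r}\tau_f .
\end{align*}
The function $D$ is non-negative. In each multiplier it is non-decreasing, with Lipschitz constant $\max(\lambda,C)$. By weak duality, $\Phi\le D(\sigma,\tau)$ whenever $\delta_r\le0$ for all $r$. By strong duality, there are multipliers with
\begin{equation}\label{eq.dual}
D(\sigma,\tau)+\sum_rMn^{1-|r|}\delta_r^+=\Phi_M\le\lambda n^2 .
\end{equation}

Let $1/\eta$ be a large integer. Round these multipliers up to multiples of $\eta$, and then truncate them at~1. This increases $D$ by at most $K\eta n^2$. Call $r$ \emph{bad} if $\delta_r$ is still positive. A bad route had $\delta_r\ge\eta$ originally, so by~\eqref{eq.dual} there are at most $\lambda n^{i+1}/(M\eta)$ bad routes with $i$ links.

Colour each link by its pair of rounded multipliers. Whether a cycle on $i+1$ nodes equals $\bar r$ for some bad $r$ depends only on its pattern of colours, and the number of patterns is bounded in terms of $\eta$ and $h$. Apply Lemma~\ref{lem.removal} to each pattern. If $M$ is large enough, we obtain a set of at most $\eta n^2$ links that meets $\bar r$ for every bad $r$. Raise both multipliers of each of these links to~1. Now every $\delta_r$ is at most~0, and $D$ has increased by at most a further $K\eta n^2$. Hence $\Phi\le\Phi_M+K\eta n^2$, and we choose $\eta$ small in terms of $\eps$.
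\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Consider any policy. Let $p_e$ be the law of the load on $e$, averaged over $[0,T]$. Let $x_e(j)$ and $z_e(j)$ be the expected numbers per unit time of direct and indirect calls taken on by $e$ at load $j$, and let $y_r$ be the expected number per unit time of calls assigned to $r$. These satisfy~\eqref{eq.link} and~\eqref{eq.lp}, apart from errors of at most $1/T$ in the equalities. The value of the objective is $N\ell_T$. Taking limits along subsequences as $T\to\infty$ shows that $\ell^*\ge\Lambda$.

For the upper bound, let $\eta>0$ be small. Routes with more than $h$ links carry total flow at most $h^{-1}\sum_ez_e\le CN/h$. So we may limit routes to a fixed number $h$ of links, at a cost of at most $\eta$ in $\Lambda$. By Lemma~\ref{lem.spread}, at a further cost of $\eta$, we may take a solution with $y_r\le Mn^{1-|r|}$. Mix this solution, in proportions $1-\eta$ and $\eta$, with the feasible solution in which every $p_e$ is uniform and $x$ and $y$ vanish. We arrive at a solution with value at most $N(\Lambda+(2+\lambda)\eta)$, in which $p_e(j)\ge\eta/(C+1)$ for all $j\le C_e$.

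From now on, constants may also depend on $\eta$ and $h$. Two distinct links span at least three nodes, and so lie in $O(n^{i-2})$ cycles of length $i+1$. Consequently
\begin{equation}\label{eq.codegree}
\sum_{r:\ e,f\in\bar r}y_r\le K/n\qquad(e\ne f).
\end{equation}

We now define the policy. Put $x_e(C_e)=z_e(C_e)=0$ and
\[
\mu_e(j)=\lambda_e-\frac{x_e(j)}{p_e(j)},\qquad\nu_e(j)=\frac{z_e(j)}{p_e(j)} .
\]
These functions are non-negative, with means $\lambda_e-x_e$ and $z_e$ under $p_e$. We consider only routes with $y_r>0$. For such a route $r\in\cR_e$, set
\begin{equation}\label{eq.target}
t_r=y_r\,\frac{\mu_e(Y(e))}{\lambda_e-x_e}\prod_{f\in r}\frac{\nu_f(Y(f))}{z_f}.
\end{equation}
Each fraction has mean~1 under the relevant $p_e$ or $p_f$, and is therefore at most $(C+1)/\eta$. We would like to route calls along $r$ at rate $t_r$, subject to
\begin{equation}\label{eq.budget}
\sum_{r\in\cR_e}t_r\le\mu_e(Y(e)),\qquad\sum_{r\ni e}t_r\le\nu_e(Y(e))\qquad(e\in E_n).
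\end{equation}
Let $\Xi=\Xi(Y)$ be the sum of the amounts by which these $2N$ inequalities fail. Lowering the rates to satisfy one inequality at a time, we obtain rates $0\le t'_r\le t_r$, depending only on $Y$, that satisfy~\eqref{eq.budget} and have $\sum_r(t_r-t'_r)\le\Xi$.

A call for $e$ is routed directly with probability $1-\mu_e(Y(e))/\lambda_e$, is routed along $r\in\cR_e$ with probability $t'_r/\lambda_e$, and is otherwise rejected. Dummies start on $e$ at rate $\nu_e(Y(e))-\sum_{r\ni e}t'_r$. Nothing is ever added to a link with $Y(e)=C_e$, so this is a valid policy.

The real and dummy calls together form a finite Markov chain, in which the empty state can be reached from every state. We work in its unique equilibrium. By~\eqref{eq.link}, $Y(e)$ is a birth and death chain with death rates $j$ and birth rates $(j+1)p_e(j+1)/p_e(j)\in[1/K,K]$. So $Y(e)$ has law $p_e$, and direct calls are accepted on $e$ at mean rate $x_e$.

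We claim that, if $B$ is a set of at most $2h$ links and $\varphi$ is a function of $Y_B=(Y(e))_{e\in B}$, then
\begin{equation}\label{eq.indep}
|\E\varphi(Y_B)-\bar\varphi|\le K\|\varphi\|_\infty/n,
\end{equation}
where $\bar\varphi$ is the mean of $\varphi$ under $\prod_{e\in B}p_e$. Let $A$ be the generator of the network, and let $A_B$ be that of independent copies of the chains $Y(e)$, $e\in B$. The possible $A_B$ lie in a compact family of irreducible generators. So there is a function $g$ of $Y_B$ with $A_Bg=\varphi-\bar\varphi$ and $\|g\|_\infty\le K\|\varphi\|_\infty$. The difference $|Ag-A_Bg|$ is at most $K\|g\|_\infty$ times the rate at which calls using two or more links of $B$ start or end. By~\eqref{eq.codegree} they start at rate at most $K/n$, and in equilibrium their mean rates of starting and ending agree. Since $\E Ag=0$, the claim follows.

By~\eqref{eq.indep}, $\E t_r=y_r(1+O(1/n))$. To bound $\E\Xi$, take one of the inequalities~\eqref{eq.budget}, belonging to a link $e$. For each route $r$ in its sum, let $\varphi_r$ be the product of the fractions in~\eqref{eq.target} that belong to links of $\bar r$ other than $e$. By~\eqref{eq.lp}, the inequality would hold if every $\varphi_r$ were~1. It therefore fails by at most $K|\sum_ry_r(\varphi_r-1)|$.

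If $\bar r$ and $\bar r'$ share only the link $e$, then $\E(\varphi_r-1)(\varphi_{r'}-1)=O(1/n)$ by~\eqref{eq.indep}. The sum of $y_ry_{r'}$ over all other pairs is $O(1/n)$, by~\eqref{eq.codegree} and because the $y_r$ in question sum to at most $\max(\lambda,C)$. Hence $\E(\sum_ry_r(\varphi_r-1))^2\le K/n$, and so $\E\Xi\le KNn^{-1/2}$.

The policy thus accepts calls at mean rate at least $\sum_ex_e+\sum_ry_r-KNn^{-1/2}$. This gives
\[
\ell^*\le\Lambda+(2+\lambda)\eta+Kn^{-1/2},
\]
and the theorem follows on taking $\eta$ small and then $n$ large.
\end{proof}

\section{Extensions}\label{S:ext}

The analysis of the last policy uses the graph only through~\eqref{eq.codegree} and the bound on the lengths of routes. It therefore applies to sparse networks too, provided that~\eqref{eq.lp} has a nearly optimal solution for which the left side of~\eqref{eq.codegree} is uniformly small.

Several questions about the uniform network are left open. We expect Theorem~\ref{thm.sharp}(ii) to hold for BDAR and FDAR, but the averaging over scales in Section~\ref{S:main} loses too much to show this. The exponential bound in Theorem~\ref{thm.exp} is proved for a specially designed policy; for BDAR with a suitable threshold we have shown only that the loss rate tends to zero. We have not found the order of $\ell^*-L^+$ at $\lambda=\lambda_c$, or at the finitely many larger rates where two positive thresholds are both optimal. Finally, when $\min_{j\le k}L_j\le0<L_k$, Theorem~\ref{thm.bdar} gives only the upper bound $L_k$. This is the range in which we expect too little reservation to leave the network bistable.

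\begin{thebibliography}{99}

\bibitem{at} T. Austin and T. Tao, Testability and repair of hereditary hypergraph properties, \emph{Random Struct. Alg.} \textbf{36} (2010), 373--463.

\bibitem{bc} D. Bertsimas and T. Chryssikou, Bounds and policies for dynamic routing in loss networks, \emph{Oper. Res.} \textbf{47} (1999), 379--394.

\bibitem{bl} G. Brightwell and M. Luczak, A fixed-point approximation for a routing model in equilibrium, arXiv:1306.5002.

\bibitem{ch} J.-P. Crametz and P. J. Hunt, A limit result respecting graph structure for a fully connected loss network with alternative routing, \emph{Ann. Appl. Probab.} \textbf{1} (1991), 436--444.

\bibitem{feld} S. L. Feld, Why your friends have more friends than you do, \emph{Amer. J. Sociol.} \textbf{96} (1991), 1464--1477.

\bibitem{finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} \textbf{20} (1992), 1893--1901.

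\bibitem{ghk} R. J. Gibbens, P. J. Hunt and F. P. Kelly, Bistability in communication networks, in \emph{Disorder in Physical Systems}, Oxford University Press, 1990, 113--127.

\bibitem{gk} R. J. Gibbens and F. P. Kelly, Network programming methods for loss networks, \emph{IEEE J. Select. Areas Commun.} \textbf{13} (1995), 1189--1198.

\bibitem{gm} C. Graham and S. M\'el\'eard, Propagation of chaos for a fully connected loss network with alternate routing, \emph{Stochastic Process. Appl.} \textbf{44} (1993), 159--180.

\bibitem{hr} P. E. Haxell and V. R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} \textbf{21} (2001), 13--38.

\bibitem{hxcw} Y. Hong, Q. Xie, Y. Chen and W. Wang, Restless bandits with average reward: breaking the uniform global attractor assumption, arXiv:2306.00196.

\bibitem{hl} P. J. Hunt and C. N. Laws, Asymptotically optimal loss network control, \emph{Math. Oper. Res.} \textbf{18} (1993), 880--900.

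\bibitem{k94} F. P. Kelly, Bounds on the performance of dynamic routing schemes for highly connected networks, \emph{Math. Oper. Res.} \textbf{19} (1994), 1--20.

\bibitem{ksv} D. Kr\'al', O. Serra and L. Vena, A removal lemma for systems of linear equations over finite fields, \emph{Israel J. Math.} \textbf{187} (2012), 193--207.

\bibitem{l12} M. J. Luczak, A quantitative differential equation approximation for a routing model, arXiv:1212.3231.

\bibitem{mg} D. Mitra and R. J. Gibbens, State-dependent routing on symmetric loss networks with trunk reservations, II: asymptotics, optimal design, \emph{Ann. Oper. Res.} \textbf{35} (1992), 3--30.

\bibitem{ot} S. Olesker-Taylor, Metastability in loss networks with dynamic alternative routing, arXiv:2008.08691.

\bibitem{yuster} R. Yuster, Integer and fractional packing of families of graphs, \emph{Random Struct. Alg.} \textbf{26} (2005), 110--118.

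\end{thebibliography}

\end{document}
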